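\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathbf p}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Extrinsic Diophantine approximation from the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S\subset\R^d$ be a real-analytic manifold or a self-similar set with the open set condition, and assume that no line segment lies in $S$. L.~Fishman and D.~Simmons ('15) showed that each $\xx\in S\setminus\Q^d$ has infinitely many rational approximations $\pp/q\notin S$ with $\|\xx-\pp/q\|\leq C/q^{1+1/d}$, where $C$ is uniform on compact subsets of $S$. We give a short, self-contained proof. Two applications of the pigeonhole principle produce a segment near $\xx$ that is well filled by good approximations, and we pick one of them from a gap of $S$. The geometry of numbers, roughly arithmetic progressions, and the Hausdorff metric are no longer needed. For the Cantor set the argument gives an explicit value of $C$.
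\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a subset of $\R^d$, and let $\xx\in S$. A rational approximation to $\xx$ is \emph{intrinsic} if it belongs to $S$, and \emph{extrinsic} if it does not. Dirichlet's theorem supplies good approximations to $\xx$, but does not say which kind they are.

The distinction goes back to K.~Mahler \cite{Mahler}, who asked about both kinds of approximation for the middle-thirds Cantor set; see \cite{BFR,Schleischitz} for work on his questions. L.~Fishman and D.~Simmons \cite{FS} proved that on many fractals and manifolds, extrinsic approximations alone achieve Dirichlet's exponent. Even for the Cantor set one cannot simply use continued fraction convergents: D.~Roy and J.~Schleischitz \cite{RS} found irrational points of that set with only finitely many convergents outside it. The theorem is revisited in \cite[\S1.2]{Schleischitz}, which relies on the original argument, and we know of no other proof.

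The purpose of this paper is to give a simpler one.

\medskip
\noindent\textbf{Convention.} We write $\|\cdot\|$ for the max norm and $|\cdot|$ for the Euclidean norm. Balls are open and Euclidean. A \emph{segment} $I$ is a line segment with its endpoints removed, of Euclidean length $0<|I|<\infty$. Manifolds are embedded in $\R^d$, but need not be closed.

\subsection{The extrinsic Dirichlet theorem}
We shall prove the following statement.

\begin{theorem}[{\cite[Theorem 1.1]{FS}}]
\label{thm:main}
Let $S\subset\R^d$ be a set containing no segment, and assume that one of the following holds:
\begin{itemize}
\item[(1)] $S$ is the limit set of an iterated function system (Definition \ref{def:IFS});
\item[(2)] $S$ is a real-analytic manifold.
\end{itemize}
Then to each $\xx\in S\setminus\Q^d$ one can assign a constant $C=C_\xx>0$ for which the inequality
\begin{equation}
\label{eq:main}
\left\|\xx-\frac{\pp}{q}\right\|\leq\frac{C}{q^{1+1/d}}
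\end{equation}
has infinitely many solutions $\pp/q\in\Q^d\setminus S$. The constants $C_\xx$ are bounded on each compact subset of $S$.
\end{theorem}

In Mahler's setting this is \cite[Corollary 1.2]{FS}, to which our proof adds a numerical constant. We have not tried to optimize it.

\begin{corollary}
\label{cor:cantor}
If $x$ is an irrational point of the middle-thirds Cantor set $K$, then $|x-p/q|\leq 1800/q^2$ for infinitely many $p/q\in\Q\setminus K$.
\end{corollary}

Both results come from a criterion that applies to arbitrary sets. Call a segment disjoint from $S$ a \emph{gap} of $S$. Given $0<\epsilon\leq1$ and an open set $U\subset\R^d$, say that $S$ is \emph{$\epsilon$-porous along lines in $U$} if every segment $I\subset U$ contains a gap of length at least $\epsilon|I|$. The criterion is a local and quantitative form of \cite[Theorem 1.3]{FS}.

\begin{theorem}
\label{thm:porous}
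Let $S\subset\R^d$ be $\epsilon$-porous along lines in $U$, and let $\xx\in U\setminus\Q^d$. Then \eqref{eq:main} has infinitely many solutions $\pp/q\in\Q^d\setminus S$ with $C=2(6/\epsilon)^{1+1/d}$.
\end{theorem}

\subsection{Comparison with the original proof}
We keep the central idea of \cite{FS}, which is to combine two good approximations into many collinear ones. We also keep its use of Rolle's theorem for manifolds, and a standard volume count for limit sets (cf.\ \cite[\S5.3]{Hutchinson}, \cite[Lemma 2.12]{FS}). Three parts of the argument are replaced.

\begin{itemize}
\item[(i)] In \cite[Lemma 2.1]{FS}, the two approximations are found by following a lattice under a diagonal flow, using Minkowski's second theorem and a connectedness argument. We apply the pigeonhole principle once, and then again to beat the first error. This device is familiar from the theory of best simultaneous approximations; see \cite{Chevallier}.
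\item[(ii)] In \cite[\S2.3]{FS}, the combinations are studied as ``roughly arithmetic progressions''. We choose a gap first and then a combination that falls in it. All this requires is the derivative of a fractional linear map.
\item[(iii)] In \cite[\S3]{FS}, long progressions in a limit set are ruled out by splitting them into parts, taking limits of the parts in the Hausdorff metric, finding a limit with interior, and taking a further limit of rescaling maps. We construct the gap directly, avoiding the nearby pieces of the limit set one at a time, as in the usual proof that a finite union of porous sets is porous.
\end{itemize}

Porosity along lines also occurs outside number theory. See \cite{Chousionis} for a directional version for conformal limit sets, and \cite{IV} for the von Koch snowflake, which is treated there by means of Hausdorff limits. None of the results cited above is used in our proofs.

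\medskip
\noindent\textbf{Overview.} Section \ref{sec:prelim} treats the Cantor set, proves Theorem \ref{thm:porous}, and records the volume count. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}. Section \ref{sec:questions} lists two questions.

\section{Proof of Corollary \ref{cor:cantor} and Theorem \ref{thm:porous}; Preliminaries}
\label{sec:prelim}

\subsection{The Cantor set}
We begin with an illustration of how Theorem \ref{thm:porous} is applied. It is not needed in the rest of the paper.

\begin{proof}[Proof of Corollary \ref{cor:cantor}, assuming Theorem \ref{thm:porous}]
Since $2\cdot30^2=1800$, it is enough to find a gap of length at least $|I|/5$ in each segment $I\subset\R$. This is clear if $I\cap K$ has at most one point. Otherwise, let $T$ be the smallest closed interval in the construction of $K$ that contains $I\cap K$. Then $I$ meets both outer thirds of $T$, so it contains the open middle third, which is a gap. Moreover, $I\setminus T$ consists of at most two gaps. If the longest of these gaps, the middle third included, has length $\ell$, then $|I|\leq|T|+2\ell\leq5\ell$.
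\end{proof}

\subsection{Placing a good approximation in a gap}
Our only arithmetic tool is Dirichlet's theorem in its pigeonhole form: for $\xx\in\R^d$ and $n\in\N$, there is a pair $(\pp,q)\in\Z^d\times\N$ with
\begin{equation}
\label{eq:dirichlet}
1\leq q\leq n^d,\qquad \|q\xx-\pp\|<1/n.
\end{equation}
Indeed, if $[0,1)^d$ is cut into $n^d$ half-open cubes of side $1/n$, then two of the points $0,\xx,\ldots,n^d\xx$ fall in the same cube modulo $\Z^d$. We call $\|q\xx-\pp\|$ the \emph{error} of the pair.

\begin{proof}[Proof of Theorem \ref{thm:porous}]
Let $m\in\N$ be large. Take a solution $(\pp_0,q_0)$ of \eqref{eq:dirichlet} with $n=m$. Cancelling common factors preserves \eqref{eq:dirichlet}, so we may assume that this solution is primitive. Its error $\delta$ satisfies $0<\delta<1/m$, because $\xx\notin\Q^d$.

Next take a solution $(\pp_1,q_1)$ with $n=\lceil1/\delta\rceil\leq2/\delta$. Its error is smaller than $\delta$, so it is not an integer multiple of $(\pp_0,q_0)$. Therefore
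\begin{equation}
\label{eq:pair}
\frac{\pp_0}{q_0}\neq\frac{\pp_1}{q_1},\qquad
q_i\leq(2/\delta)^d,\qquad
\|q_i\xx-\pp_i\|\leq\delta\qquad(i=0,1).
\end{equation}
These conditions are symmetric in the two pairs, so we may relabel to get $q_1\leq q_0$.

For $0\leq t\leq1$ put
\[
\phi(t)=\frac{\pp_0+t\pp_1}{q_0+tq_1},
\qquad\text{so that}\qquad
\phi'(t)=\frac{\ww}{(q_0+tq_1)^2},
\]
where $\ww=q_0\pp_1-q_1\pp_0\neq0$. Thus $\phi$ maps $(0,1)$ monotonically onto a segment $I$, and
\[
|\phi'(t)|\leq\frac{|\ww|}{q_0^2}\leq\frac{2|\ww|}{q_0(q_0+q_1)}=2|I|.
\]
By \eqref{eq:pair} we have $\|\xx-\phi(t)\|\leq2\delta<2/m$. So for large $m$ the segment $I$ lies in $U$, and hence contains a gap $J$ with $|J|\geq\epsilon|I|$.

The open interval $\phi^{-1}(J)\subset(0,1)$ has length at least $\epsilon/2$. Choose an integer $N$ with $2/\epsilon<N\leq3/\epsilon$. Then $\phi^{-1}(J)$ contains $k/N$ for some integer $0<k<N$. Set
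\[
(\pp,q)=N(\pp_0,q_0)+k(\pp_1,q_1).
\]
The point $\pp/q=\phi(k/N)$ lies in $J$, hence outside $S$, and \eqref{eq:pair} gives
\[
q^{1/d}\,\|q\xx-\pp\|\leq(2N)^{1/d}\,\frac2\delta\cdot2N\delta=2(2N)^{1+1/d}\leq C.
\]
This is \eqref{eq:main}. Since $0<\|\xx-\pp/q\|<2/m$, letting $m\to\infty$ yields infinitely many distinct solutions.
\end{proof}

\subsection{Iterated function systems}
As in \cite{FS}, the open set condition is part of the definition.

\begin{definition}
\label{def:IFS}
An \emph{iterated function system} is a finite family $(u_a)_{a\in E}$ of contracting similarities of $\R^d$ such that, for some nonempty open set $W$, the sets $u_a(W)$ are pairwise disjoint and contained in $W$. Its \emph{limit set} is the unique nonempty compact set $S$ satisfying $S=\bigcup_{a\in E}u_a(S)$. We denote by $\rho\in(0,1)$ the smallest of the contraction ratios of the maps $u_a$.
\end{definition}

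\begin{lemma}
\label{lem:pieces}
For every limit set $S$ there is an integer $M$ with the following property. If $I$ is a segment of length $r\leq1$, then $S\cap I\subset g_1(S)\cup\cdots\cup g_k(S)$ for some $k\leq M$ and some similarities $g_j$ with ratios in $(\rho r,r]$.
\end{lemma}

\begin{proof}
Start with the family consisting of the identity map. As long as some member $g$ has ratio greater than $r$, replace it by the maps $g\circ u_a$ $(a\in E)$. Throughout, the sets $g(S)$ cover $S$ and the sets $g(W)$ are pairwise disjoint. The process ends with all ratios in $(\rho r,r]$.

Fix a ball $B\subset W$, of radius $s$ say, and let $D=\diam(S\cup B)$. For those $g$ such that $g(S)$ meets $I$, the balls $g(B)$ are disjoint, have radius at least $\rho rs$, and lie within distance $(D+1)r$ of the midpoint of $I$. By comparing volumes, there are at most $\big((D+1)/(\rho s)\big)^d$ of them.
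\end{proof}

\section{Proof of Theorem \ref{thm:main} (The extrinsic Dirichlet theorem)}
\label{sec:proof}

In both cases we verify the following:
\begin{itemize}
\item[$(*)$] For each $\zz\in S$, there exist $\epsilon\in(0,1]$ and a ball $U$ centered at $\zz$ such that $S$ is $\epsilon$-porous along lines in $U$.
\end{itemize}
This is enough. By Theorem \ref{thm:porous}, a single constant then works for all $\xx\in U\setminus\Q^d$. Let $C_\xx$ be the least positive integer that works for $\xx$. A compact subset of $S$ is covered by finitely many of the balls $U$, so $C_\xx$ is bounded on it.

\begin{proof}[Proof of Theorem \ref{thm:main}, case \textup{(1)}]
First we find gaps at a fixed scale: for every $\ell>0$ there is $h(\ell)\in(0,\ell]$ such that each segment of length at least $\ell$ contains a gap of length $h(\ell)$. If not, then for every $n$ some segment of length $\ell$ contains no gap of length $\ell/n$, and so all its points are within $\ell/n$ of $S$. As $S$ is compact, the endpoints of these segments converge along a subsequence, and the segment joining the two limits lies in $S$, contrary to hypothesis.

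Now put $\epsilon_0=1$ and $\epsilon_j=\rho\,h(\epsilon_{j-1})$ for $j\geq1$. This is a decreasing sequence of positive numbers. Let $I_0$ be a segment of length $r\leq1$, and take $g_1,\ldots,g_k$ from Lemma \ref{lem:pieces}. We construct segments $I_0\supset I_1\supset\cdots\supset I_k$ with
\[
|I_j|\geq\epsilon_jr,\qquad I_j\cap g_j(S)=\emptyset\qquad(1\leq j\leq k).
\]
Given $I_{j-1}$, the segment $g_j^{-1}(I_{j-1})$ has length at least $\epsilon_{j-1}$, so it contains a gap of length $h(\epsilon_{j-1})$. Let $I_j$ be the image of that gap under $g_j$. It misses $g_j(S)$, and its length is at least $\rho r\,h(\epsilon_{j-1})=\epsilon_jr$.

The last segment $I_k\subset I_0$ misses every $g_j(S)$, so it is a gap of $S$, of length at least $\epsilon_Mr$. Hence $(*)$ holds with $\epsilon=\epsilon_M$ and $U=B(\zz,1/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, case \textup{(2)}]
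Fix $\zz\in S$. We claim that for some $n$, every segment $I\subset B(\zz,1/n)$ contains at most $n$ points of $S$. Those points cut $I$ into at most $n+1$ gaps, so $(*)$ will follow with $\epsilon=1/(n+1)$.

Near $\zz$, the manifold $S$ is the zero set of a single real-analytic function $f$, namely the sum of the squares of its local defining functions. If the claim fails, then for every large $n$ the function $f$ has more than $n$ zeros on some segment $I_n\subset B(\zz,1/n)$. Let $\vv_n$ be a unit vector parallel to $I_n$. Repeated use of Rolle's theorem gives, for each $0\leq k\leq n$, a point $\yy_{n,k}\in I_n$ with
\[
D^kf(\yy_{n,k})[\vv_n,\ldots,\vv_n]=0.
\]
Pass to a subsequence along which $\vv_n$ tends to a unit vector $\vv$. For fixed $k$ we have $\yy_{n,k}\to\zz$, so $D^kf(\zz)[\vv,\ldots,\vv]=0$ for all $k\geq0$. The analytic function $t\mapsto f(\zz+t\vv)$ therefore vanishes near $t=0$. This puts a segment in $S$, contrary to hypothesis.
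\end{proof}

\section{Open questions}
\label{sec:questions}

We do not know the answer to either of the following.

\begin{question}
What is the infimum of the constants that can replace $1800$ in Corollary \ref{cor:cantor}?
\end{question}

\begin{question}
The open set condition enters only through Lemma \ref{lem:pieces}. Is case (1) of Theorem \ref{thm:main} true without it?
\end{question}

\end{document}
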